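\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=22mm,right=22mm,top=22mm,bottom=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{main}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\pr{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\title[Degeneration of spectral curves in arbitrary dimension]{Degeneration of spectral curves of Painlev\'e-type equations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura computed the generic degeneration of the genus two spectral curves of the 40 autonomous 4-dimensional Painlev\'e-type equations, and this invariant tells them apart. We determine the degeneration at infinity in every dimension $2g\geq4$, for all spectral types and in all directions. The generic degeneration is the union of an anticanonical divisor and a smooth adjoint curve. For every $g\geq3$ it fails to distinguish the equations, even up to birational equivalence of their autonomous limits. On the other hand, for very general exponents, the finite list of degenerations in all directions, with the anticanonical divisor marked, is a complete invariant of the type in every dimension.
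\end{abstract}

\maketitle

\section{Introduction}

By a Painlev\'e-type equation we mean the isomonodromic deformation equation of a linear system on $\pr^1$. If its phase space has dimension $2g$, its autonomous limit is an integrable system whose spectral curves have genus $g$ and are parametrized by $\C^g$. Restrict these curves to a general line in $\C^g$, and take the fiber at infinity of the relatively minimal model. This fiber is the \emph{generic degeneration}.

For the eight classical Painlev\'e equations one obtains the Kodaira fibers ${\rm I}_0^*,\dots,{\rm I}_4^*$, ${\rm IV}^*$, ${\rm III}^*$, ${\rm II}^*$. These are the anticanonical divisors in the theory of Okamoto \cite{Ok} and Sakai \cite{Sa}. In dimension four there is a list of 40 equations \cite{KNS,Ka}. Nakamura \cite{Na} found their generic degenerations in the Namikawa--Ueno classification \cite{NU}, by applying Liu's algorithm to each equation with generic parameters. The 40 answers are distinct. Nakamura and Rains \cite{NR} then proved that the generic Liouville torus determines the spectral curve, so that the invariant can be read from the nonlinear system.

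These computations depend on tools special to genus two. They leave two questions: what is the degeneration in higher dimension, and does it still characterize the equation? To answer them we use the rational surface $X$ which carries the spectral curves $C$. The polar divisor $D$ of $dy\wedge dx$ on $X$ is anticanonical and disjoint from $C$. We take $X$ minimal with this property, and write $K=-D$ for its canonical class. As in Sakai's theory, the \emph{type} of the equation is the lattice $\Pic X$ together with the classes of the components of $D$, to which we add the class of $C$.

\begin{main}[cf.\ Theorems \ref{thm:fiber}, \ref{thm:pairs} and \ref{thm:complete}]
Consider autonomous Painlev\'e-type equations of any spectral type, ramified or not, whose general spectral curve is smooth and irreducible of genus $g\geq2$. Put $k=-D^2$.
\begin{enumerate}
\item The generic degeneration is $D+\Gamma$, where $\Gamma$ is a general member of $|C+K|$. If $k=2g-2$, then $\Gamma$ consists of $g-1$ disjoint smooth rational curves. Otherwise $\Gamma$ is smooth and irreducible of genus $g-k$. The weighted graph of this fiber depends only on the spectral type, and not on the times or the exponents.
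\item For every $g\geq3$ there are two $2g$-dimensional equations with the same generic degeneration whose autonomous limits are not birationally equivalent.
\item Two equations with very general exponents have the same type if and only if they have the same list of degenerations at infinity, where all directions are allowed and the components of $D$ are marked.
\end{enumerate}
\end{main}

Theorem \ref{thm:fiber} also gives the fiber at infinity for every line not contained in the discriminant. Part (2) shows that four is the last dimension in which the generic degeneration suffices, and part (3) gives a replacement. The marking is used in our proof of (3); we do not know whether it can be dropped.

The description of spectral curves by anticanonical surfaces is due to Rains \cite{Ra} and Kontsevich--Soibelman \cite[\S8.3]{KS}; see also \cite{Sz}. A relation between $D$ and the generic degeneration is anticipated in the introduction of \cite{Na}, where it is left for future work. The surfaces which occur are closely related to the surfaces with canonical hyperplane sections studied by Du Val and Epema \cite{Ep}. For Du Val curves, the reducible members $D+\Gamma$ appear in \cite{ABFS}. We use Harbourne's theorem on linear systems \cite{Ha} throughout, and the proof of (3) uses the classical method of successive adjoints of Castelnuovo and Enriques. In physics, Xie \cite{Xi} has used the fiber at infinity of a one-parameter slice to classify Seiberg--Witten geometries of higher rank.

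\subsubsection*{Contents}
Section \ref{sec:surface} recalls the surface $X$. Section \ref{sec:degeneration} determines the degenerations and makes them explicit for three infinite families. Sections \ref{sec:pairs} and \ref{sec:complete} prove parts (2) and (3).

\section{Autonomous limit and anticanonical surfaces}\label{sec:surface}

Surfaces are smooth, projective and rational over $\C$. A \emph{ruling} is the class of a fiber of a morphism to $\pr^1$ with general fiber $\pr^1$. The \emph{weighted graph} of a divisor records the multiplicities, arithmetic genera and intersection matrix of its components.

\subsection{Spectral curves}
We recall the construction of \cite{Ra,KS,Sz}. In the autonomous limit the Lax matrix $A(x)$ evolves isospectrally, with fixed local data at each pole of $A(x)\,dx$. The data at a pole are finitely many polar parts
\[
\varphi=\sum_{j\geq1}c_jt^{-j}\,dt
\]
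with multiplicities $m_\varphi$. Here $t^e$ is a local coordinate, and $e=e_\varphi$ is minimal. The eigenvalues $y\,dx$ of $A(x)\,dx$ consist, for each $\varphi$, of $m_\varphi$ forms $\varphi+u\,dt$ with $u$ bounded, together with their conjugates. The residues of the $\varphi$ are the exponents.

The form $\omega=dy\wedge dx$ has divisor $-2S$ on the Hirzebruch surface $\F_2=T^*\pr^1\cup S$. If $y\,dx=\varphi+u\,dt$, then $\omega=du\wedge dt$. So $t=0$ defines a prime divisor $E_\varphi$ over $\F_2$ along which $\omega$ has order zero. Let $\widehat X$ be the smallest blow-up of $\F_2$ on which all $E_\varphi$ appear. Every center lies on the polar divisor of $\omega$, because $\omega$ vanishes along all divisors over any other point. Hence $\omega$ has no zeros on $\widehat X$, and its polar divisor $D$ is anticanonical. The combinatorial pattern of these blow-ups, together with the $m_\varphi$, is the \emph{spectral type}.

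The spectral curve $\det(y-A(x))=0$ is disjoint from $D$ and has intersection number $m_\varphi$ with $E_\varphi$. The spectral curves are the members disjoint from $D$ of one linear system $|C|$, and the coefficients of the characteristic polynomial give the affine structure on this family. We always assume that the general member $C$ is smooth and irreducible of genus $g\geq2$. The generic Liouville torus is then, birationally, a torsor under the Jacobian of the generic spectral curve \cite{BNR}.

We call an effective anticanonical divisor $D$ \emph{additive} if $H^1(D,\Z)=0$. This holds for $2S$. It is preserved when we blow up a point of $D$ or contract a $(-1)$-curve, since the support then changes by an isomorphism or by the contraction of a smooth rational curve. So all anticanonical divisors below are additive. We keep the letters $D$, $C$, $K$ for images under contractions.

\subsection{Anticanonical divisors}

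\begin{lem}\label{lem:D}
Let $D=\sum d_iD_i$ be an additive anticanonical divisor.
\begin{enumerate}
\item A curve $\Theta\not\subset D$ with $\Theta^2<0$ is a $(-1)$-curve with $\Theta\cdot D=1$, or a $(-2)$-curve disjoint from $D$.
\item If $0<Z<D$, then $h^1(\cO_Z)=0$ and $Z\cdot(D-Z)\geq2$. If $D$ is not integral, each $D_i$ is a smooth rational curve and $D_i\cdot(D-D_i)=2$.
\item If $D$ is integral, it is cuspidal. Otherwise, a component with $d_i=1$ meets the rest of $D$ in exactly one point.
\item We have $h^0(\cO_D)=1$ and $\Pic^0D\cong\C$. If $d_i=1$, then $p\mapsto\cO_D(p)$ is a bijection from the smooth points of $D$ on $D_i$ onto a coset of $\Pic^0D$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is adjunction. For (2), we have $h^1(\cO_Z)=h^0(K+Z)=0$ and $Z\cdot(D-Z)=2\chi(\cO_Z)$.

An integral $D$ has arithmetic genus one, so it is cuspidal. If $D$ is not integral and $d_i=1$, then $D-D_i$ is connected by (2). Two distinct points of intersection with $D_i$ would give a loop. This proves (3).

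The sequence $0\to\cO(K)\to\cO\to\cO_D\to0$ gives $h^0(\cO_D)=h^1(\cO_D)=1$, and the exponential sequence gives $\Pic^0D\cong\C$. Since $\omega_D$ is trivial, $h^0(\cO_D(p))=1+h^0(\cO_D(-p))=1$. Thus the map in (4) is an injective holomorphic map from $\C$ to $\C$, and is bijective.
\end{proof}

\begin{thm}[Harbourne {\cite[Theorem III.1]{Ha}}]\label{thm:Ha}
Let $L$ be a nef class on a surface with an effective anticanonical divisor $D$.
\begin{enumerate}
\item If $L\cdot D\geq1$, then $h^1(L)=0$ and $h^0(L)=1+(L^2+L\cdot D)/2$.
\item If $L\cdot D\geq2$, or if $L\cdot D=0$ and $|L|$ has no fixed component, then $|L|$ is base point free.
\item If $L\cdot D=1$, then either some $(-1)$-curve is a fixed component of $|L|$, or the base locus is a single point of $D$.
\end{enumerate}
\end{thm}

\subsection{The minimal surface}
Starting from $\widehat X$, contract $(-1)$-curves disjoint from $C$ until none is left. Call the result $X$. By the Hodge index theorem the intersection form is negative definite on $C^\perp$. In particular $k=-D^2\geq1$.

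\begin{lem}\label{lem:C}
On $X$, the system $|C|\cong\pr^g$ is base point free. Its members which meet $D$ form the hyperplane
\[
H_\infty=D+|C+K|.
\]
The class $C+K$ is nef, and $|C+K|$ cuts out the complete canonical system on $C$.
\end{lem}

\begin{proof}
Since $C\cap D=\emptyset$, we have $\cO_C(C)\cong\omega_C$. As $X$ is rational, $H^0(C)\to H^0(\omega_C)$ is onto and $H^0(C+K)\to H^0(\omega_C)$ is bijective. Also $H^0(\cO_D(C))=H^0(\cO_D)=\C$, so a member of $|C|$ which meets $D$ contains $D$. Finally, suppose $(C+K)\cdot\Theta<0$ for a curve $\Theta$. Then $\Theta^2<0$ and $K\cdot\Theta<-C\cdot\Theta\leq0$. So $\Theta$ is a $(-1)$-curve disjoint from $C$, which is excluded.
\end{proof}

The passage from $\widehat X$ to $X$ can be carried out numerically.

\begin{prop}\label{prop:numerical}
Let $f$ be the ruling of $\widehat X$ given by $x$. The total exceptional classes $E_j$ of $\pi\colon\widehat X\to X$ are exactly the classes $e$ with
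\[
e^2=K\cdot e=-1,\qquad C\cdot e=0,\qquad f\cdot e\geq0.
\]
\end{prop}

\begin{proof}
The $E_j$ satisfy these conditions. Conversely, such a class $e$ is effective by Riemann--Roch, because $(K-e)\cdot f<0$. Write $e=\pi^*e_0+\sum c_jE_j$. Then $e_0$ is effective and $K\cdot e_0=(C+K)\cdot e_0\geq0$, so $\sum c_j=1+K\cdot e_0\geq1$. Since $-1=e_0^2-\sum c_j^2$ and $e_0\in C^\perp$, we get $e_0=0$ and $e=E_j$ for some $j$.
\end{proof}

\begin{defn}
Two equations have the same \emph{type} if some isometry $\Pic X\to\Pic X'$ sends $C$ to $C'$, and the components of $D$ to those of $D'$ with their multiplicities. An equation is \emph{nonresonant} if every class in $\Pic X$ with trivial restriction to $D$ is proportional to $C$.
\end{defn}

By Proposition \ref{prop:numerical}, the spectral type determines the type. The type is also unchanged by additions, M\"obius transformations and Laplace transforms. Indeed, these act as birational maps of the $(x,y)$-plane preserving $\omega$ up to a constant, and $X$ is the minimal resolution of the image of $|jC|$ for large $j$.

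\begin{rem}
Very general exponents satisfying the Fuchs relation are nonresonant. After an addition we may assume that no $\varphi$ is zero. Changing the residue of $\varphi$ moves the last center over which $E_\varphi$ lies along $D$. By Lemma \ref{lem:D}(4), such moves change $L|_D$ by $\sum(L\cdot E_\varphi)v_\varphi$, with arbitrary $v_\varphi\in\C$. They keep $C|_D$ trivial when $\sum m_\varphi v_\varphi=0$. A class $L\in\Pic X$ orthogonal to all $D_i$ is determined by the numbers $L\cdot E_\varphi$. So resonance occurs only on countably many hyperplanes.
\end{rem}

\section{Degeneration of spectral curves}\label{sec:degeneration}

\subsection{The fiber at infinity}
The base of the integrable system is $\C^g=|C|\setminus H_\infty$. A direction in $\C^g$ is a point $\xi\in H_\infty$, that is, a divisor $D+\Gamma_\xi$ with $\Gamma_\xi\in|C+K|$.

\begin{thm}\label{thm:fiber}
Take any line in $\C^g$ which contains a smooth curve $C_0$. Let $\xi$ be its direction, and write $\Gamma_\xi|_{C_0}=\sum a_pp$. Let $\pi\colon Y\to X$ be obtained by blowing up $a_p$ times over each $p$, always on the strict transform of $C_0$. Let $E_1,\dots,E_{2g-2}$ be the total exceptional divisors.
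\begin{enumerate}
\item The relatively minimal model of the family over the line is $Y$, and its fiber at infinity is
\[
F=\pi^*(D+\Gamma_\xi)-E_1-\dots-E_{2g-2}.
\]
\item For general $\xi$, the curve $\Gamma=\Gamma_\xi$ is smooth and $F\cong D+\Gamma$. It meets $D_i$ transversally in $K\cdot D_i$ points, all smooth on $D_{\rm red}$. The $D_i$ have the same self-intersections on $Y$ as on $X$.
\item If $k=2g-2$, this $\Gamma$ is a disjoint union of $g-1$ curves which are $(-2)$-curves on $Y$. Otherwise $k\leq g$, and $\Gamma$ is irreducible of genus $g-k$, with self-intersection $-k$ on $Y$.
\item The weighted graph of the generic degeneration depends only on the spectral type.
\end{enumerate}
\end{thm}

\begin{proof}
The line is the pencil spanned by $C_0$ and $D+\Gamma_\xi$. Its base ideal at $p$ is $(u,v^{a_p})$, where $u,v$ are local coordinates with $C_0=\{u=0\}$. On $Y$ this ideal becomes $\cO_Y(-\sum E_j)$. So the pencil defines a morphism $Y\to\pr^1$ with the stated fiber. The class
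\[
K_Y+F=\pi^*(C+K)
\]
is nef by Lemma \ref{lem:C}. Hence no fiber contains a $(-1)$-curve. This proves (1).

The nef class $\Gamma=C+K$ satisfies
\[
\Gamma\cdot D=k,\qquad \Gamma^2=2g-2-k,\qquad \Gamma\cdot D_i=K\cdot D_i,\qquad p_a(\Gamma)=g-k.
\]
If $k\geq2$, then $|\Gamma|$ is base point free by Theorem \ref{thm:Ha}, and Bertini's theorem gives smoothness and transversality. Let $k=1$. The base locus of $|\Gamma|$ misses $C$ by Lemma \ref{lem:C}, whereas every $(-1)$-curve of $X$ meets $C$. By Theorem \ref{thm:Ha}(3), the base locus is one point of $D$. Since $\Gamma\cdot D=1$, both $D$ and the general $\Gamma$ are smooth there and they meet transversally. Bertini's theorem applies elsewhere. In both cases each center of $\pi$ is a simple point of the strict transform of $\Gamma$ and is off $D$. So $F$ is the strict transform of $D+\Gamma$, which proves (2).

If $k=2g-2$, then $\Gamma^2=0$ and $|\Gamma|$ is composed with a base point free pencil $|f|$ with connected fibers. As $K\cdot\Gamma=2-2g<0$, the class $f$ is a ruling and $\Gamma=(g-1)f$. Each fiber meets $C_0$ twice, so its self-intersection on $Y$ is $-2$. Otherwise $\Gamma$ is nef and big, hence connected, and its self-intersection on $Y$ is $\Gamma^2-(2g-2)=-k$. This proves (3). Part (4) follows from (2), (3) and Proposition \ref{prop:numerical}.
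\end{proof}

For any direction $\xi$, let $F(\xi)$ be the fiber for a general line with that direction. Then $C_0$ is transversal to $(\Gamma_\xi)_{\rm red}$, and (1) becomes the following rule.

\begin{quote}
$(*)$ Start from $D+\Gamma_\xi$. For each component $\Theta$, of multiplicity $a$, lower $\Theta^2$ by $C\cdot\Theta$. Attach to $\Theta$ the same number $C\cdot\Theta$ of chains of $(-2)$-curves, each with multiplicities $a-1,\dots,1$.
\end{quote}

\subsection{Three families}

\begin{eg}[Fuchsian systems]
Let $A(x)$ have size $n$ and $p\geq4$ simple poles. Suppose that the $i$th residue has $a_i\geq2$ distinct eigenvalues, with multiplicities $m_{ij}$, and put $M_i=\max_jm_{ij}$. Assume $\sum M_i\leq(p-2)n$, which says that middle convolution does not lower $n$.

Compactify the total space of $\cO(p-2)$, and blow up the eigenvalues in the fibers $P_i$ over the poles, with exceptional curves $E_{ij}$. Then
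\[
D=2S+P_1+\dots+P_p,\qquad S^2=2-p,\qquad P_i^2=-a_i.
\]
This surface is already $X$. To see this, let $E$ be a $(-1)$-curve other than the $E_{ij}$. It meets $D$ once, say on $P_1$. With $\nu=E\cdot f$ we have $\sum_jE\cdot E_{ij}=\nu-\delta_{i1}$, and therefore
\[
C\cdot E=(p-2)n\nu-\sum_{i,j}m_{ij}\,E\cdot E_{ij}\geq M_1>0.
\]
Thus $k=\sum a_i-8$, and $\Gamma$ meets $S$ in $p-4$ points and $P_i$ in $a_i-2$ points. The tuples $(a_i)=(2,2,2,2,2)$, $(2,2,3,3)$, $(2,2,2,4)$, $(2,2,2,3)$ give the four Fuchsian entries of the table in \cite{Na}.
\end{eg}

\begin{eg}[Garnier systems]
Let $A(x)$ be traceless of size two, with singularity pattern $\nu_1+\dots+\nu_p$. Here $\nu_i\in\{1,\frac32,2,\dots\}$ is the Poincar\'e rank plus one. Put $r_i=\lceil\nu_i\rceil$, so that $g=\sum r_i-3$. The general spectral curve is a smooth bisection of $\F_{g+1}$, where $D=2S+\sum r_iP_i$ and $C+K=(g-1)f$. Blowing up simple points of $C$ preserves the last equality, so separating $C$ from $D$ gives $X$.

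The generic degeneration therefore has a central curve $S$, of multiplicity $2$ and self-intersection $-g-1$. All other components are $(-2)$-curves. To $S$ are attached $g-1$ curves of multiplicity one and, for each pole, a branch with the following multiplicities.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
pole & chain starting at $S$ & two chains attached to its end\\ \hline
$\nu=r$ & $r$ & $(r-1,\dots,1)$ and $(r-1,\dots,1)$\\ \hline
$\nu=r-\frac12$ & $r,\ 2r-2$ & $(r-1)$ and $(2r-3,\dots,1)$\\ \hline
\end{tabular}
\end{center}
The two rows correspond to $C$ being transversal or tangent to $P_i$. For $g=2$ this covers the 16 Garnier entries of \cite{Na}; the pattern $\frac92$ gives ${\rm VII}^*$.
\end{eg}

\begin{eg}[Matrix Painlev\'e systems]
Take the local data of a classical Painlev\'e equation, multiply the multiplicities by $g$, and split one exponent into two, with multiplicities $g-1$ and $1$ (cf.\ \cite{Bo,Ka}). Then $X$ is Okamoto's surface blown up at one smooth point of $D$, and $k=1$. The generic degeneration is the corresponding Kodaira fiber, with one component of multiplicity one turned into a $(-3)$-curve and joined to a smooth curve of genus $g-1$. For $g=2$ these are the eight matrix entries of \cite{Na}.
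\end{eg}

\section{Equations with the same generic degeneration}\label{sec:pairs}

\begin{thm}\label{thm:pairs}
For every $g\geq3$ there are two nonresonant $2g$-dimensional Painlev\'e-type equations with the following properties.
\begin{enumerate}
\item Their generic degenerations have the same weighted graph.
\item Over the field of first integrals, the Jacobian of the generic spectral curve has torsion subgroup $\Z/2$ for one equation and $0$ for the other.
\end{enumerate}
Consequently no birational map between the two autonomous phase spaces carries Liouville tori to Liouville tori.
\end{thm}

In Kawakami's notation \cite{Ka}, the two spectral types for $g=3$ are $(3)_2,(21)_2$ and $(3)_2,(2)_22$. For every $g$ the linear systems have two poles of Poincar\'e rank $\frac12$, and hence one deformation parameter, as for $P_{\rm III}(D_8)$.

\begin{proof}
\emph{The surfaces.} On $\pr^1\times\pr^1$ with coordinates $(x,xy)$, the polar divisor of $\omega$ is $2S+P+P'$, where $P,P'$ are the fibers over $x=0,\infty$. Blow up successively $S\cap P$, the point of the new curve on $P$, a general point of the second new curve, and a general point of the third. Call the four curves $V_1,V_2,Q,E$. Do the same over $x=\infty$, with primed letters. On the resulting surface $X_0$ the anticanonical divisor
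\[
\delta=P+Q+2(V_2+V_1+S+V_1'+V_2')+P'+Q'
\]
has type ${\rm I}_4^*$. It is nef, with $\delta^2=0$. The $(-1)$-curves $E,E'$ meet $Q,Q'$ respectively, and
\begin{equation}\label{eq:f}
f=P+V_1+2V_2+2Q+2E=P'+V_1'+2V_2'+2Q'+2E'.
\end{equation}
The effective divisor $R=\delta+2E+Q-P$ is orthogonal to each of its components. So it is nef, with $R^2=0$ and $R\cdot P=R\cdot\delta=2$.

Write $g=2m-1$ or $g=2m$, with $m\geq2$, and put $k=1$ or $k=2$ respectively. Let $X_Q$ and $X_P$ be the blow-ups of $X_0$ at $k$ distinct smooth points of $\delta$, lying on $Q$ and on $P$ respectively. Let $G=G_1+\dots+G_k$ be the exceptional divisor, so that $D=\delta-G$. Define $C=\Gamma+D$ by the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$g$ & surface & $\Gamma$ & $C\cdot E'$ & $C\cdot E$ & $C\cdot G_j$\\ \hline\hline
$2m-1$ & $X_Q$ & $(g-1)\delta+E$ & $g$ & $g-1$ & $1$\\ \hline
$2m-1$ & $X_P$ & $R+(m-2)\delta+D$ & $m+1$ & $m$ & $2$\\ \hline
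$2m$ & $X_Q$ & $m\delta+2E$ & $m+1$ & $m-1$ & $1$\\ \hline
$2m$ & $X_P$ & $R+(m-1)\delta$ & $m+1$ & $m$ & $1$\\ \hline
\end{tabular}
\end{center}
In each row $\Gamma$ has degree $k$ on the blown-up component of $D$ and degree $0$ on the others, and $\Gamma^2=2g-2-k$. The displayed expressions show that $\Gamma$ is nef; in the rows for $X_Q$ we use $\Gamma\cdot E\geq0$. It follows that $C\cdot D_i=0$ for all $i$, that $C$ is nef, and that $C^2=2g-2$. Some class has degree one on $C$, so $C$ is primitive.

\emph{The spectral curves.} The classes orthogonal to all $D_i$ are spanned over $\Q$ by $\delta$, $C$ and, if $k=2$, by $G_1-G_2$. Let $\tau$ denote their restriction to $\Pic^0D\cong\C$. By Lemma \ref{lem:D}(4) we can choose the center of $E$ so that $\tau(\delta)\neq0$, and then the centers of the $G_j$ so that $\tau(C)=0$. If $k=2$, one parameter remains, and we use it to arrange $\tau(G_1-G_2)\notin\Q\,\tau(\delta)$. Then $\ker\tau=\Z C$.

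By Theorem \ref{thm:Ha}(1), $H^1(C-D)=H^1(\Gamma)=0$. So some member of $|C|$ is disjoint from $D$. Every such member is integral, because the classes of its components lie in $\ker\tau$. As $|\Gamma|\neq\emptyset$, this member moves, and $|C|$ is base point free by Theorem \ref{thm:Ha}(2). Its general member is smooth and irreducible of genus $g$. Since $C+K=\Gamma$ is nef, the surface is minimal. Pushing forward line bundles on these curves by $x$ gives Lax matrices with the multiplicities in the table.

Interchanging $P$ and $Q$ identifies the weighted graphs of $D$ on $X_Q$ and $X_P$. Theorem \ref{thm:fiber} now gives (1).

\emph{The torsion.} Let $X$ be either surface, and let $I\subset X\times|C|$ be the universal curve. It is a projective bundle over $X$, so $\Pic I=\Pic X\oplus\Z h$, where $h$ is the hyperplane class of $|C|$. The Picard group of the generic fiber $C_\eta$ is the quotient of $\Pic I$ by the prime divisors which do not dominate $|C|$.

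The preimage of an irreducible hypersurface other than $H_\infty$ is prime, since the fibers off $H_\infty$ are integral. Its class is a multiple of $h$. The general $\Gamma_\xi$ is irreducible because $k<2g-2$. So over $H_\infty$ there are the divisors $D_i\times H_\infty$ and one more, of class $h-D$. Hence $\Pic C_\eta=\Pic X/\langle D_i\rangle$.

The group $\Pic X$ is generated by $S$ and the components of the two fibers, with the single relation coming from \eqref{eq:f}. Thus $\Pic C_\eta$ is generated by $E,E'$ and the $G_j$, with the relation
\[
2E+2G=2E'\quad\text{on }X_Q,\qquad\qquad 2E+G=2E'\quad\text{on }X_P.
\]
Its torsion is $\Z/2$ in the first case and $0$ in the second. Since $C_\eta$ has a divisor of degree one, $\Pic^0C_\eta$ is the group of rational points of its Jacobian. This proves (2).

A birational map preserving the Liouville tori would identify the two fields of first integrals and the Albanese varieties of the generic tori. These are the Jacobians, so (2) excludes such a map.
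\end{proof}

\section{Characterization by the degenerations in all directions}\label{sec:complete}

All fibers $F(\xi)$ contain the same divisor $D$. Number its components once and for all. Let $\mathcal F$ be the set of weighted graphs of the $F(\xi)$, $\xi\in H_\infty$, each with $D=\sum d_iD_i$ marked and numbered. This set is finite, because $C+K$ has finitely many decompositions into effective classes.

\begin{thm}\label{thm:complete}
Two nonresonant equations have the same type if and only if $\mathcal F=\mathcal F'$ for some numbering of the components of $D$ and $D'$.
\end{thm}

In this section all equations are nonresonant. By Lemma \ref{lem:D}(1), every negative curve outside $D$ is then a $(-1)$-curve, and every curve outside $D$ meets $C$.

The \emph{configuration} of an effective divisor $M$ on $X$ is the weighted graph of $D+M$, with $D$ marked and numbered. By $(*)$, the configuration of $\Gamma_\xi$ determines the marked graph of $F(\xi)$. The converse also holds. Indeed, the degree of $K_Y+D$ on a component of $F(\xi)$ can be read from the marked graph. It is $0$ on the added chains, and it is $C\cdot\Theta>0$ on the strict transform of a curve $\Theta\not\subset D$. So $(*)$ can be undone, and we may regard $\mathcal F$ as the set of configurations of members of $|C+K|$.

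\subsection{The type determines the degenerations}
Let $\psi\colon\Pic X\to\Pic X'$ be an isometry as in the definition of type. For a curve $\Theta\not\subset D$ we have $\chi(\cO_X(\Theta))=p_a(\Theta)+D\cdot\Theta\geq1$ and $(K-\Theta)\cdot C<0$. So $\psi\Theta$ is effective by Riemann--Roch. Hence $\psi$ and $\psi^{-1}$ preserve effective classes. They therefore preserve nef classes, and also negative curves, which are the indecomposable effective classes of negative square. In particular $X$ and $X'$ are built by the same pattern of blow-ups.

We show $h^0(\psi L)=h^0(L)$ for effective $L\neq0$, by induction on the degree of $L$ with respect to an ample class.
\begin{itemize}
\item If $L\cdot\Theta<0$ for a curve $\Theta$, then $\Theta^2<0$ and $h^0(L)=h^0(L-\Theta)$.
\item If $L$ is nef and $L\cdot D>0$, then $h^0(L)$ is given by Theorem \ref{thm:Ha}(1).
\item If $L$ is proportional to $C$, then $L|_D$ is trivial, since $\Pic^0D$ is torsion free. Also $H^1(L+K)=0$ by Kawamata--Viehweg vanishing. So $h^0(L)=h^0(L-D)+1$.
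\item For any other nef $L$ with $L\cdot D=0$, the bundle $L|_D$ is nontrivial of degree zero on each component. It has no sections, since $D$ is numerically connected \cite[II.12]{BHPV}. So $h^0(L)=h^0(L-D)$.
\end{itemize}
The same alternative applies to $\psi L$, which proves the claim.

A nonzero effective class $L$ contains an integral curve if and only if $\dim|L|>\dim|L_1|+\dim|L_2|$ for every decomposition $L=L_1+L_2$ into nonzero effective classes. It then contains infinitely many if and only if $\dim|L|>0$. Both conditions are preserved by $\psi$. So every configuration on $X$ occurs on $X'$ and conversely, that is, $\mathcal F=\mathcal F'$.

\subsection{Reduction to the last adjoint}
From now on assume $\mathcal F=\mathcal F'$. Adding $(j-1)D$ embeds $|C+jK|$ in $|C+K|$. We obtain the following property.

\begin{quote}
(T) For every $j\geq1$, the members of $|C+jK|$ and of $|C'+jK'|$ have the same set of configurations.
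\end{quote}

Corresponding components have the same degrees with respect to $K$ and $C$, since these classes are supported on the configuration.

Let $\ell\geq1$ be the largest integer with $|C+\ell K|\neq\emptyset$. It exists because $K$ is negative on a ruling, and it is the same for $X'$. Contract successively $(-1)$-curves on which $C+\ell K$ is negative. As in Lemma \ref{lem:C}, this ends with a morphism $\rho\colon X\to W$ such that $N=C+\ell K$ is nef on $W$. If $E_a$ are the total exceptional classes and $m_a=C\cdot E_a$, then $1\leq m_a<\ell$, and on $X$
\begin{equation}\label{eq:Z}
C+\ell K=\rho^*N+\sum(\ell-m_a)E_a .
\end{equation}
This is the Zariski decomposition, which can be computed from the configuration of any member. Therefore (T) matches the curves contracted by $\rho$ and $\rho'$, with the numbers $m_a$ and $D_i\cdot E_a$. Moreover $K_W^2=K_{W'}^2$, and the members of $|N|$ and $|N'|$ have the same configurations.

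The centers of $\rho$ lie on both $C$ and $D$. Hence $W$ has no $(-2)$-curves outside $D$. A curve $\Theta\subset W$ with $N\cdot\Theta=0$ satisfies $-\ell K\cdot\Theta=C\cdot\Theta\geq0$. If it is negative, it is thus a $(-1)$-curve, or a $(-2)$-curve which lies in $D$ and contains no center of $\rho$.

We call a renumbering of the components of $D$ on $W$ \emph{harmless} if it preserves the weighted graph and moves only such $(-2)$-curves.

\begin{lem}\label{lem:match}
Suppose that, after a harmless renumbering, some generating family of $\Pic W$ containing $N$ and the $D_i$ has the same intersection matrix as a family in $\Pic W'$ containing $N'$ and the $D_i'$ in the same positions. Then the two equations have the same type.
\end{lem}

\begin{proof}
The two lattices are unimodular of the same rank, so the correspondence defines an isometry. It respects $K=-D$ and $C=N-\ell K$. Extend it by $E_a\mapsto E'_a$. The extension respects $C$ and the components of $D$ on $X$, because the renumbered components contain no centers.
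\end{proof}

By the choice of $\ell$ and \eqref{eq:Z}, we have $|N+K|=\emptyset$. If $N\neq0$, Riemann--Roch gives $N\cdot D\geq N^2+2$, so $|N|$ is base point free. There are three cases, and $N'$ is in the same case as $N$:
\begin{itemize}
\item $N^2>0$, and $N$ is the class of a smooth rational curve;
\item $N=af$ for a ruling $f$, where $a=N\cdot D/2\geq1$;
\item $N=0$.
\end{itemize}
We verify the hypothesis of Lemma \ref{lem:match} in each of them.

\subsection{The case $N^2>0$}
The system $|N|$ maps $W$ birationally onto a surface of minimal degree: the plane, the Veronese surface, or a rational normal scroll, possibly a cone.

Suppose that $N^2\geq2$ and that $W$ has a ruling $f$ with $N\cdot f=1$. Since $h^0(N-f)\geq h^0(N)-2>0$, a general fiber lies in a member of $|N|$. So $W'$ has a ruling $f'$ with $N'\cdot f'=1$ and $f'\cdot D_i'=f\cdot D_i$. Contracting the fiber components orthogonal to $N$ gives a Hirzebruch surface $W_0$, with $\Pic W_0=\Z N\oplus\Z f$, and likewise for $W'$. This argument is symmetric in $W$ and $W'$. In the remaining situation both surfaces therefore map to $W_0=\pr^2$, and $N/\sqrt{N^2}$ is the class of a line.

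In either situation we have generators of $\Pic W_0$ and $\Pic W_0'$ whose intersection numbers with each other and with the $D_i$ agree. The same components of $D$ are contracted on both sides. All $(-1)$-curves orthogonal to $N$ are contracted: on $W_0$, a curve orthogonal to $N$ can only be a section of square $-N^2\leq-2$.

Let $\mathcal E$ be the set of contracted curves outside $D$. They are disjoint $(-1)$-curves, each meeting exactly one $D_i$. Together with $\Pic W_0$ and the $D_i$ they generate $\Pic W$. It remains to show that the number $n_i$ of curves in $\mathcal E$ meeting $D_i$ equals $n_i'$.

Let $D_i$ be contracted. Then $n_i\leq1$, since two such curves $E_1,E_2$ would give $(D_i+E_1+E_2)^2\geq0$. Every curve orthogonal to $N$ lies in a member of $|N|$. So the configurations show whether $n_i=1$, and $n_i=n_i'$.

Let $\Lambda$ be spanned by $\Pic W_0$, the contracted $D_i$, and the curves of $\mathcal E$ meeting them. We have just obtained an isometry $\Lambda\cong\Lambda'$. The other curves of $\mathcal E$ form an orthogonal basis of $\Lambda^\perp$. If $D_i$ is not contracted, its orthogonal projection $\overline D_i$ to $\Lambda$ is determined by intersection numbers which agree on the two sides. Hence $n_i=\overline D_i^{\,2}-D_i^2=n_i'$.

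\subsection{The case of a ruling}
The next lemma settles the case $N=af$ with $a\geq1$. We shall also use it with $a=0$.

\begin{lem}\label{lem:ruling}
Suppose that $W,W'$ have rulings $f,f'$ with $f\cdot D_i=f'\cdot D'_i$ for all $i$, and that $N=af$, $N'=af'$ with $a\geq0$. Then the two equations have the same type.
\end{lem}

\begin{proof}
\emph{Step 1: the vertical curves.} The components of singular fibers are $(-1)$- and $(-2)$-curves. So a singular fiber has one of two forms:
\begin{itemize}
\item a reduced \emph{chain} with self-intersections $-1,-2,\dots,-2,-1$;
\item a \emph{fork} $2E+2\Theta_1+\dots+2\Theta_{r-2}+\Theta_{r-1}+\Theta_r$ with $r\geq2$. Here $E$ is a $(-1)$-curve, the $\Theta_j$ are $(-2)$-curves, and $\Theta_{r-1},\Theta_r$ meet the last curve of the chain $E,\Theta_1,\dots,\Theta_{r-2}$.
\end{itemize}
All the $(-2)$-curves lie in $D$. Call a singular fiber \emph{free} if it has no component in $D$. It then consists of two $(-1)$-curves.

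Let $T$ be the union of the components of $D$ in a singular fiber which is not free. Either $T$ is the whole fiber, or it is a chain with one or both ends removed, or it is a fork with $E$ removed. In the last case $r\geq4$. Indeed, $E\cdot D=1$ excludes $r=2$. It also shows that $\Theta_1$ has multiplicity one in $D$, so Lemma \ref{lem:D}(3) excludes $r=3$. Thus $T$ is always connected. The removed curves meet $T$, and so meet no other part of $D$.

The intersection matrix of $T$ determines where the removed curves are attached, except for a fork with $r=4$. There $E$ meets one of three ends. That end has multiplicity one, so it meets no component of $D$ except the central one. If different ends are used on $W$ and $W'$, interchanging them is harmless.

The number of free fibers is now determined by $K_W^2$. The horizontal part of $D$ is a double section, a sum of two sections, or an irreducible bisection $B$. Each component of a free fiber meets it once. We conclude that the $D_i$ and the fiber components have the same intersection matrix on $W$ and $W'$. If $D$ contains a section, these curves and $f$ generate $\Pic W$, and Lemma \ref{lem:match} applies.

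\emph{Step 2: a bisection.} Choose a component of multiplicity one in each singular fiber, and contract the others to obtain $\F_n$. The corresponding choice on $W'$ gives $\F_{n'}$. If $n\equiv n'\pmod2$, pull back classes $\sigma,\sigma'$ of degree one on the fibers and of equal square. They have equal degrees on corresponding vertical curves and on $K$, hence also on $B$. Adding $\sigma$ gives a generating family, and we are done.

Suppose there is a free fiber or a fork. Interchange its two components of multiplicity one in the matching. This changes $\F_{n'}$ by an elementary transformation, so it changes the parity of $n'$. For a free fiber the interchange clearly preserves the intersection matrix.

For a fork, $B$ meets the fiber in a single point, by Lemma \ref{lem:D}(3). If this point were on $\Theta_r$, then $B\cdot\Theta_r=2$, and Lemma \ref{lem:D}(2) would give $D=B+\Theta_r$. This is false, since $\Theta_{r-1}\subset D$. So $B$ meets neither $\Theta_r$ nor $\Theta_{r-1}$. Their multiplicities in $D$ agree because $D\cdot(\Theta_r-\Theta_{r-1})=0$. Hence the interchange is harmless. In both situations we can arrange $n\equiv n'$.

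\emph{Step 3: the remaining case.} Now every singular fiber is a chain which is not free. For such a fiber $B\cdot T=2$, so $D=B+T$ by Lemma \ref{lem:D}(2). By Lemma \ref{lem:D}(3), $T$ has at most two components. So there is at most one singular fiber, and it has at most four components. In particular $K_W^2\geq5$. Hence $W\neq X$ and $\ell\geq2$.

No section lies in $D$, so all sections have square at least $-1$. Thus $W$ is $\F_1$, or a blow-up of $\F_0$ in at most three points. Let $\sigma$ be the pullback of a line of $\pr^2$ in the first case, and of the other ruling of $\F_0$ in the second. Then $-K-f-\sigma$ is effective. Since
\begin{equation}\label{eq:prev}
C+(\ell-1)K=\rho^*(N-K)+\sum(\ell-1-m_a)E_a,
\end{equation}
some member of $|C+(\ell-1)K|$ contains general curves of the classes $\rho^*f$ and $\rho^*\sigma$.

By (T) they correspond to curves $f'',\sigma''$ on $X'$. These are nef, and $C'+\ell K'$ has degrees $0$ and $a$ on them. By \eqref{eq:Z}, the curve $f''$ is orthogonal to $N'$ and to all $E_a'$. So it comes from a ruling of $W'$ with $N'=af''$. Then $N'\cdot\sigma''=a$, so $\sigma''$ is also orthogonal to all $E'_a$.

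Apply Step 1 with $f''$ in place of $f'$. The sections $\sigma$ and $\sigma''$ have the same square and the same degrees on the $D_i$. If there is a singular fiber, they meet corresponding components of it, unless both ends of the chain are outside $D$ and the sections meet opposite ends. In that event reverse the chain. This is harmless, because $T$ is either one $(-2)$-curve, or two $(-2)$-curves each meeting $B$ once. Lemma \ref{lem:match} now applies.
\end{proof}

\subsection{The case $N=0$}
Here $-K=C/\ell$ is nef and big on $W$. Hence $W\neq X$ and $\ell\geq2$. Put $d=K_W^2$. If $d=9$, both surfaces are planes and the $D_i$ have the same degrees, so Lemma \ref{lem:match} applies.

If $3\leq d\leq8$, choose any ruling $f$ of $W$. Then $h^0(-K-f)\geq(d+1)-3>0$. By \eqref{eq:prev}, a general fiber lies in a member of $|C+(\ell-1)K|$. As in Step 3, property (T) and \eqref{eq:Z} give a ruling $f'$ of $W'$ with $f'\cdot D_i'=f\cdot D_i$. Lemma \ref{lem:ruling} applies.

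Let $d\leq2$. If $D$ is not integral, then $0\leq-K\cdot D_i\leq2$ gives $D_i^2\in\{-2,-1,0\}$. As long as $D$ is not integral and has no component of square $0$, some component is a $(-1)$-curve, because $D^2>0$. Contract it on both sides. By Lemma \ref{lem:D}(2), either the other self-intersections rise by at most one, or $D$ becomes integral. If we reach a component of square $0$, its pullbacks are rulings as in Lemma \ref{lem:ruling}.

Otherwise we reach a cuspidal curve. Going backwards, each blow-up is at the singular point of $D$. The first gives two tangent curves and the second gives three concurrent curves. A third would give a $(-3)$-curve, which is impossible as $-K$ is nef. So at most two curves were contracted, and we have reached two weak del Pezzo surfaces of the same degree, at most $4$. Both are blow-ups of $\pr^2$, so there is an isometry of their Picard lattices preserving $D=-K$. Extending it by the exceptional classes gives the hypothesis of Lemma \ref{lem:match}. This completes the proof of Theorem \ref{thm:complete}. \qed

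\begin{rem}
If $k=2g-2$, as for the Garnier systems, then $\ell=1$, $W=X$ and $N=(g-1)f$. Step 3 does not occur, and Steps 1 and 2 use only $g$ and the weighted graph of $D$. For these equations the marked generic degeneration alone determines the type, in every dimension.
\end{rem}

\end{document}
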